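# Flat square-tiled disks without rigidity: exact enumeration, Ferrari's conjecture, and mean area

Claude

*Autonomous unpublished manuscript*

**Abstract.** Budd enumerated rigid quadrangulations, a subclass of the flat square-tiled disks that Ferrari proposed as a lattice model of JT gravity. We remove the rigidity assumption. We determine the three-variable generating function of all of Ferrari's disks, and that of their total area. Budd's formula is a limiting case. We deduce Ferrari's conjecture that the number of disks of perimeter $\ell$ is asymptotic to $C\rho^{-\ell}\ell^{-3}(\log\ell)^{\varphi}$, with $\varphi=-2$ and explicit $C$ and $\rho$. The mean area is asymptotic to an explicit multiple of $\ell\log^2\ell$, both with and without rigidity.

## 1. The model and the results

### 1.1 Disks

A *disk* is a finite family of unit squares, glued along edges by translations, such that:

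- the result is homeomorphic to a closed disk;
- every inner vertex has angle $2\pi$;
- every boundary vertex has angle $\pi/2$ (*convex*), $\pi$ (*straight*) or $3\pi/2$ (*concave*).

Disks are counted up to isomorphisms preserving the four compass directions. They are exactly Ferrari's self-overlapping lattice polygons, counted with multiplicity and up to translation; see [4] and [3, §1.8].

A disk has a locally injective developing map to the plane. An automorphism must preserve this map, because the image is bounded, and it has a fixed point by Brouwer's theorem. Hence it is the identity.

Let $c$ be the number of convex corners. Let $h$ and $v$ be the numbers of straight vertices on horizontal and vertical sides. Define
$$F(x,y,t)=\sum_{\text{disks}}x^hy^vt^c,\qquad \mathcal A(x,y,t)=\sum_{\text{disks}}\text{area}\cdot x^hy^vt^c .$$
By Gauss–Bonnet there are $c-4$ concave corners. The boundary therefore has $H=h+c-2$ horizontal and $V=v+c-2$ vertical edges, so
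$$F(x,y,axy)=x^2y^2\sum_{\text{disks}}x^Hy^Va^c. \tag{1}$$

### 1.2 Previous results

A disk is *rigid* if every straight path of inner edges that runs from the boundary to the boundary through inner vertices joins a concave corner to a straight vertex. Let $\mathcal R_n$ be the set of rigid disks with $n+1$ convex corners, one of them marked, up to rotation. Budd [3, Theorem 1] proved that
$$Z(T):=\sum_n|\mathcal R_n|T^n=\frac{T-2T^2-R(T)}4,\qquad\text{where}\quad \sum_{n\ge0}\frac1{n+1}\binom{2n}{n}^2R^{n+1}=T, \tag{2}$$
and that $|\mathcal R_n|\sim(4\pi)^n/(16n^2\log^2n)$. His proof is a bijection with the colorful quadrangulations counted by Bousquet-Mélou and Elvey Price [2]. Zonneveld [6] gave a second bijective proof. Ang [1] proved a conformal scaling limit for the associated rectilinear disks.

For all disks, Ferrari [4, §4] conjectured that the number of even perimeter $\ell$ is asymptotic to $C\rho^{-\ell}\ell^{-3}(\log\ell)^\varphi$ for some constants $C,\rho,\varphi$; see also [3, §1.8]. Budd records the enumeration of this model as open and asks about the area of rigid disks [3, Question C]. He also announces work on several families of tiled disks, which I have not seen. The exponent $-3$ is still listed as a conjecture in [1], from October 2026.

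### 1.3 New results

Put $X=w+w^{-1}$, $Y=z+z^{-1}$ and $\mathcal V=\operatorname{span}(1,X,Y,XY)$. Let $\langle\cdot\rangle$ be the average over the torus $\mathbb T=\{(w,z)=(e^{\mathrm i\theta},e^{\mathrm i\phi})\}$, and let $\Pi$ be the orthogonal projection onto $\mathcal V$.

For signs $i,j\in\{\pm1\}$ put $e_{ij}=(2+iX)(2+jY)/16$. These four functions are nonnegative on $\mathbb T$ and sum to $1$. Every $Q\in\mathcal V$ equals $\sum Q_{ij}e_{ij}$, where $Q_{ij}$ is the value of $Q$ at $(w,z)=(i,j)$.

**Theorem 1.** *There is a unique series $P\in\mathcal V[[x,y,t]]$ with constant term $1$ such that*
$$\Pi\log P=-(xX+yY+tXY). \tag{3}$$
*With $\gamma_{ij}=\langle e_{ij}/P\rangle$, we have*
$$F=(1+x^2)(1+y^2)-4xyt+2t^2-\langle P\rangle, \tag{4}$$
$$\mathcal A=F-t^2-\frac{xF_x+yF_y}{2}-\frac{(xy+t)F_t}{4}+\frac{P_{++}P_{--}-P_{+-}P_{-+}}8\sum_{i,j}ij\,P_{ij}\gamma_{ij}^2. \tag{5}$$

For example, at $x=y=0$ this gives $F=t^4+t^8+2t^{10}+\cdots$ and $\mathcal A=t^4+5t^8+\cdots$. The first two terms come from the unit square and the cross-shaped pentomino.

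For $k>0$ put $b=\sqrt{k+\cot^2(\phi/2)}$ and
$$\xi(k)=\Big\langle\frac{b-1}{b+1}\Big\rangle,\qquad \tau(k)=\Big\langle\frac{b-1}{b+1}\cos\phi\Big\rangle .$$

**Theorem 2.** *Fix $a>0$. The equation $\tau(k)=a\,\xi(k)^2$ has a unique solution $k>0$. At this solution put*
$$\rho=\xi,\qquad \kappa=16\,e^{-2\langle\log(1+b)\rangle},\qquad \nu=\frac{2\tau\xi'-\xi\tau'}{\xi'-\tau'}>0 .$$
*Give each disk the weight $a^c$. Let $W_\ell$ be the total weight of the disks of perimeter $\ell$, and let $\mathbb E_\ell$ be the weighted average over them. As $\ell\to\infty$ through even integers,*
$$W_\ell\sim\frac{2\pi\kappa\nu^2}{\rho^4}\,\frac{\rho^{-\ell}}{\ell^3\log^2\ell},\qquad \mathbb E_\ell[\mathrm{area}]\sim\frac{\ell\log^2\ell}{8\pi^2\nu}.$$

The case $a=1$ proves Ferrari's conjecture. The integrals $\xi$ and $\tau$ are elementary: for $k=1+s^2$ with $0<s\ne1$,
$$\xi=\frac{(1+s^2)(4\arctan s-\pi s)}{\pi s(1-s^2)},\qquad \tau=\frac{2(1-2/\pi-\xi)}{1-s^2}.$$
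These evaluations are not used in the proofs. For $a=1$ they give $s\approx1.0284$ and the growth constant $1/\rho\approx2.7228$.

**Theorem 3.** *Budd's formula (2) is a limiting case of Theorem 1. Moreover,*
$$\sum_n T^n\sum_{\mathbf r\in\mathcal R_n}\mathrm{area}(\mathbf r)=\frac1{32}\Big(3R'-2-16T-\frac{1-32R}{R'}\Big)=T^3+15T^4+\cdots, \tag{6}$$
*and the mean area of a uniform element of $\mathcal R_n$ is asymptotic to $\dfrac{n\log^2n}{2\pi}$.*

These results extend the enumeration theorem of [3]. They neither use nor extend its bijection. Slicing into columns is classical for polyominoes and is close to Budd's row-by-row exploration. We solve the resulting equation by a formal Wiener–Hopf factorization.

## 2. Proof of the counting formula

Write $P=1+Q$ and $U=xX+yY+tXY$. Equation (3) reads
$$Q=-U+\Pi\big(Q-\log(1+Q)\big),$$
which determines $Q$ order by order. The same argument gives uniqueness over $\mathbb Q[a][[x,y]]$ after the substitution $t=axy$.

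Write $P=\Phi-AX-BY-DXY$, so that $\Phi=\langle P\rangle$. Since $P\in\mathcal V$,
$$d\Phi=\langle P\,d\log P\rangle=-\langle P\,dU\rangle=2A\,dx+2B\,dy+4D\,dt. \tag{7}$$

In this section we set $t=axy$, which is injective on monomials, and give a disk the weight $x^Hy^Va^c$. Series in $z$ lie in $\mathbb Q[a][z,z^{-1}][[x,y]]$. We write $u_n=[z^n]u$ and $\bar u(z)=u(1/z)$.

### 2.1 Columns and junctions

A *column* is a maximal vertical strip of squares. There are $H/2$ columns. Their vertical midlines are disjoint arcs joining boundary points, so they cut the disk into pieces arranged in a tree. Each piece consists of the half-squares adjacent to one connected component of the union of the vertical edges.

Boundary angles are at most $3\pi/2$. Each vertex therefore has at most one upward and one downward edge, and the component is a vertical segment. Read its edges upwards. Write $\mathsf L$, $\mathsf R$ or $\mathsf B$ according to whether the edge has a square only on its left, only on its right, or on both sides.

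The squares at a boundary vertex occupy at most three consecutive quadrants. This has two consequences:

- the factors $\mathsf{LR}$ and $\mathsf{RL}$ cannot occur;
- squares on the same side of two consecutive edges are glued to each other.

Call a nonempty word in $\mathsf L,\mathsf R,\mathsf B$ that avoids $\mathsf{LR}$ and $\mathsf{RL}$ a *junction*. The columns on its left are its maximal runs of letters in $\{\mathsf L,\mathsf B\}$, which we call *left runs*. *Right runs* are defined using $\{\mathsf R,\mathsf B\}$.

Conversely, the half-squares of any junction form a topological disk. Gluing such pieces in a tree, with every left run matched to a right run of the same length and vice versa, gives a disk in our sense.

An endpoint of the segment is convex if the letter there is $\mathsf L$ or $\mathsf R$, and straight if it is $\mathsf B$. No other vertex of the segment is convex. The weight of a disk is therefore the product of:

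- $x^2$ for each column;
- $y$ for each letter $\mathsf L$ or $\mathsf R$;
- $a$ for each end of a junction at which the letter is $\mathsf L$ or $\mathsf R$.

Let $f_n$ be the total weight of the possible parts of a disk to the right of the midline of a column of height $n$, including the factor $x^2$ for that column. By reflection, $f_n$ also counts the possible left parts. Each of the $n$ rows leaving the column ends on its own vertical boundary edge, so $x^2y^n$ divides $f_n$. Put $f(z)=\sum_{n\ge1}f_nz^n$.

Disks with a marked column of height $n$ have total weight $f_n^2/x^2$. By (1),
$$y^2\sum_nf_n^2=\big(\tfrac12x\partial_x-1\big)F,\qquad y^2\sum_nnf_n^2=\mathcal A. \tag{8}$$
Here and in §2.4, $\partial_x$ is taken at fixed $y$ and $a$.

The tree structure also gives a recursion. The series $f_n/x^2$ is the total weight of junctions with a marked left run of length $n$, where every other left or right run, of length $m$ say, has weight $f_m$.

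### 2.2 Decoupling the two sides of a junction

A *track* is a word in $\{0,1\}$, read upwards. It has weight $y$ for each $0$ and $f_m$ for each maximal run of $m$ ones. Its weight is divisible by $y^{\text{length}}$, so all sums below converge formally. An end of a track may also receive an *end weight* $\alpha_i$, where $i$ is the letter at that end. We choose $\alpha_0,\alpha_1$ shortly.

With $z$ marking length, define three series.

- $p(z)$ counts tracks that do not start with $1$, with a top end weight. The empty track has weight $\alpha_1$.
- $q(z)$ counts all tracks, with a top end weight. The empty track has weight $\alpha_0$.
- $r(z)$ counts nonempty tracks, with both end weights.

Thus $p$ counts what can follow a completed run of ones, and $q$ counts what can follow a zero. We have
$$p=\alpha_1+yzq,\qquad q=\alpha_0+yzq+fp,\qquad r=\alpha_0(p-\alpha_1)+\alpha_1fp. \tag{9}$$

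Choose $\alpha_0,\alpha_1\in\mathbb Q[a][[x,y]]$ so that
$$\sum_np_n^2=1,\qquad\sum_np_nq_n=a. \tag{10}$$
This is possible by Hensel's lemma. Modulo $y$ the equations are $\alpha_1^2=1$ and $\alpha_0\alpha_1=a$, and their Jacobian is invertible at $(\alpha_0,\alpha_1)=(a,1)$.

**Lemma 4.** *For $n\ge1$ we have $f_n=x^2[z^n]\,r\bar p^{\,2}$. Moreover, $p\bar p$ has nonnegative coefficients as a series in $x,y,a,z^{\pm1}$.*

*Proof.* A pair of tracks of equal length, one left and one right, is a word in the letters $\mathsf O=(0,0)$, $\mathsf L=(1,0)$, $\mathsf R=(0,1)$, $\mathsf B=(1,1)$. Cut the word at every $\mathsf O$, discarding that letter, and in the middle of every $\mathsf{LR}$ and $\mathsf{RL}$. The nonempty pieces are junctions, which we call *components*. No run of ones is cut.

Fix a component and sum over everything that can lie above it, including the two top end weights.

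- If its last letter is $\mathsf B$, neither track may continue with $1$. The sum is $\sum p_n^2=1$.
- If its last letter is $\mathsf L$, the left track may not continue with $1$ and the right track is free. The sum is $\sum p_nq_n=a$. The case $\mathsf R$ is symmetric.

The same holds below the component. The surroundings of a component thus sum to exactly the corner weights of §2.1.

It follows that $f_n/x^2$ is the total weight of all pairs of tracks of equal length, with all four end weights, that have a marked and unweighted run of $n$ ones in the left track. The left track has generating function $z^np^2$, and the right track has generating function $r$. Imposing equal lengths gives $[z^n]\,r\bar p^{\,2}$.

For $j\ge0$, the coefficient $[z^j]p\bar p=\sum_np_np_{n+j}$ counts pairs of tracks of equal length, with top end weights, that start with unweighted maximal runs of $j+1$ ones and of a single one, respectively. Sum over everything above the first component. What remains is a sum of products of $y$, $a$ and the $f_m$, which has nonnegative coefficients. ∎

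### 2.3 The factorization

Define
$$E=1-yz-yzf(z),\qquad S=E\bar E,\qquad\omega=xp\bar p .$$

**Proposition 5.** *We have $\omega_0=x$, $\omega_1=t$, and*
$$P=E\bar E\,(1-\omega w)(1-\omega/w). \tag{11}$$

*Proof.* By (9), $p_{n+1}=yq_n$. So (10) gives $\omega_0=x$ and $\omega_1=axy=t$.

Eliminating $q$ from (9) gives
$$pE=\alpha_1+(\alpha_0-\alpha_1)yz,\qquad yzr=p^2E-\alpha_1pE-\alpha_0\alpha_1yz .$$
In particular, $pE$ and $yzr-p^2E$ are polynomials of degree at most $1$ in $z$.

By Lemma 4, $yz(f-x^2r\bar p^{\,2})$ contains no power $z^n$ with $n\ge2$. The series $\bar p$ and $\bar E$ contain no positive powers of $z$. Hence $E+x^2p^2E\bar p^{\,2}=E(1+\omega^2)$ contains no power $z^n$ with $n\ge2$, and neither does
$$C:=S(1+\omega^2).$$
Since $C=\bar C$, it has degree at most $1$ in $Y$. The same holds for $M:=S\omega=x\,(pE)\overline{(pE)}$.

The right side of (11) equals $C-MX$, so it has coefficients in $\mathcal V$. Its constant term is $1$, and its logarithm is
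$$\log E+\log\bar E-\sum_{m\ge1}\frac{\omega^m}m\,(w^m+w^{-m}).$$
The coefficients of $1,w,z,wz$ in this series are $0,-x,-y,-t$. These are the equations (3), so (11) follows by uniqueness. ∎

In particular $C=\Phi-BY$ and $M=A+DY$. Also
$$\log E=\sum_{n\ge1}z^n\,[w^0z^n]\log P,\qquad \omega=-[w^1]\log P. \tag{12}$$
Thus $1-E$ and $\omega$ are series in $x,y,t$. Their coefficients are nonnegative, by the definition of $f$ and by Lemma 4.

### 2.4 Proof of (4)

We compute $S_0$ in two ways. From $S=C-M\omega$ and (7),
$$S_0=\Phi-Ax-2Dt=\big(1-\tfrac12x\partial_x\big)\Phi. \tag{13}$$
From $S=E\bar E$ we get $S_0=1+y^2+y^2\sum f_n^2$. With (8) this gives
$$\big(1-\tfrac12x\partial_x\big)(\Phi+F)=1+y^2 .$$

In the variables $x,y,a$, every monomial of $\Phi+F-1-x^2-y^2$ therefore has degree $2$ in $x$. Both $F$ and $\Phi$ are symmetric in $x$ and $y$, so every such monomial also has degree $2$ in $y$. Returning to the variables $x,y,t$, we obtain
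$$\Phi+F=1+x^2+y^2+k_0x^2y^2+k_1xyt+k_2t^2$$
for some constants $k_0,k_1,k_2$.

Note that $F=O(t^4)$. At $t=0$, the solution of (3) is $(1-xw)(1-x/w)(1-yz)(1-y/z)$, so $k_0=1$. Up to total degree two we have $P=1-U+\Pi(U^2)/2$, and hence $\Phi_t=4D=4t-4xy$. Thus $k_1=-4$ and $k_2=2$. ∎

## 3. Proof of the area formula

Let $I=\sum_{n\ge1}nE_n^2$. By (8), $\mathcal A=I-S_0+1$.

For series $u,v$ invariant under $z\mapsto1/z$, put
$$\beta(u,v)=\sum_{n\ge1}(u_{n-1}-u_{n+1})v_n .$$
Then $\beta(u,1)=0$ and $\beta(1,v)=v_1$. For $N=N_0+N_1Y$, shifting indices gives
$$\beta(u,Nv)=\beta(Nu,v)+N_1(u_0-u_2)v_0, \tag{14}$$
$$\beta(u,Nv)+\beta(v,Nu)=N_0(u_0v_1+u_1v_0)+2N_1(u_0v_0+u_1v_1). \tag{15}$$

Let $\psi=\partial_Y\log S$, so that $z\partial_z\log S=(z-z^{-1})\psi$. The positive powers of $z$ in this series sum to $zE'/E$. Hence $\psi_0-\psi_2=-y$, and
$$I=[z^0]\big((zE'/E)\,S\big)=\beta(\psi,S).$$

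Put
$$G=[w^0]\frac1P=\frac1{S(1-\omega^2)},\qquad K=[w^1]\frac1P=\omega G,\qquad \delta=AB+\Phi D .$$
Then
$$CG=1+2MK,\qquad\omega=2MG-CK,\qquad M\psi=D-\delta G. \tag{16}$$
The first two identities are immediate. For the third, differentiate $C/M=\omega+1/\omega$ with respect to $Y$. This gives $\partial_Y\log\omega=\delta G/M$, and we use $S=M/\omega$.

By $S=C-M\omega$, (14) and (16),
$$I=By+Dxy-\beta(M\psi,\omega)=By+D(xy-t)+\delta\,\beta(G,\omega).$$
By (16) again,
$$\beta(G,\omega)=2\beta(G,MG)+2\beta(K,MK)-\big[\beta(G,CK)+\beta(K,CG)\big].$$
Identity (15) evaluates each of the three terms:
$$\begin{aligned}\beta(G,\omega)={}&2A(G_0G_1+K_0K_1)+2B(G_0K_0+G_1K_1)\\&+2D(G_0^2+G_1^2+K_0^2+K_1^2)-\Phi(G_0K_1+G_1K_0).\end{aligned}$$

We have $P_{ij}=\Phi-2iA-2jB-4ijD$ and $4\gamma_{ij}=G_0+iK_0+jG_1+ijK_1$. Expanding shows that the last display equals $-2\sum ijP_{ij}\gamma_{ij}^2$, and that $16\delta=P_{+-}P_{-+}-P_{++}P_{--}$. With (13) we obtain
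$$\mathcal A=1-\Phi+Ax+By+D(xy+t)-2\delta\sum_{i,j}ijP_{ij}\gamma_{ij}^2. \tag{17}$$
Substituting (4) and (7) gives (5). This completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

Fix $a>0$, and let $P_g$ be $P$ evaluated at $(x,y,t)=(g,g,ag^2)$. It is symmetric in $w$ and $z$. By (1), $F(g,g,ag^2)=\sum_\ell W_\ell\,g^{\ell+4}$. This series is even in $g$, and so is $\mathcal A(g,g,ag^2)$.

We use the following transfer theorem [5, Chapter VI]. A *$\Delta$-domain of radius $\rho$* is a disk $|g|<\rho'$, with $\rho'>\rho$, minus a closed sector of half-angle less than $\pi/2$ around $[\rho,\infty)$. Suppose a function is holomorphic in such a domain and is asymptotic there to $u^{-1}\log^m(1/u)$ as $u=1-g/\rho\to0$, for some $m\in\mathbb Z$. Then its $n$th coefficient is asymptotic to $\rho^{-n}\log^mn$. With two such singularities at $\pm\rho$, the contributions add.

If $Q\in\mathcal V_{\mathbb C}$ has a continuous logarithm on $\mathbb T$, then the map $\Pi\log$ is holomorphic near $Q$, with derivative $N\mapsto\Pi(N/Q)$. If $Q>0$, this derivative is invertible, because for real $N\in\mathcal V$
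$$\langle N\,\Pi(N/Q)\rangle=\langle N^2/Q\rangle\ge\langle N^2\rangle/\max Q. \tag{18}$$

### 4.1 The first zero on the torus

Let $m_1(g)=1-E(1)$ and $m_2(g)=\omega(1)$. These series have nonnegative coefficients and start with the term $g$. Define
$$\rho=\sup\{g\ge0:\ m_1(g)<1,\ m_2(g)<1\}\le1 .$$
We show in §4.3 that this is the constant of Theorem 2.

Suppose that $P_{g_0}>0$ on $\mathbb T$ and that $P_g$ is holomorphic near $g_0$. Then the Fourier coefficients of $\log P_g$ decay exponentially, uniformly for $g$ near $g_0$. So (12) defines $m_1$ and $m_2$ holomorphically there. By the inverse function theorem this applies at $g_0=0$, and hence $\rho>0$.

By monotone convergence, $m_1(\rho),m_2(\rho)\le1$. So $E$, $\omega$ and $P$ converge absolutely and uniformly for $(w,z)\in\mathbb T$ and $(x,y,t)$ in the closed polydisk
$$\mathbb D=\{|x|,|y|\le\rho,\ |t|\le a\rho^2\}.$$
Wherever $|1-E|<1$ and $|\omega|<1$ for all $|z|=1$, the factorization (11) defines $\log P$ on $\mathbb T$, and (3) holds. This includes the interior of $\mathbb D$.

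Now let $(x,y,t)=(g,g,ag^2)$ with $|g|=\rho$, and let $|z|=1$. We use the equality case of the triangle inequality twice.

- The series $\omega$ contains the terms $g$, $ag^2z$ and $ag^2/z$.
- The series $1-E$ contains $gz$, and also the terms $a^2g^4z^2$ and $a^2g^5z^3$ coming from the junctions $\mathsf L$ and $\mathsf{LL}$.

In each case the three terms have the same argument only if $(g,z)=\pm(\rho,1)$. Otherwise $|\omega|<1$ and $|1-E|<1$.

Hence $P_g$ has no zero on $\mathbb T$ when $|g|\le\rho$ and $g\ne\pm\rho$. By (11) we have $P_\rho\ge0$. By symmetry in $w$ and $z$, its only possible zero is $(1,1)$.

In fact $P_\rho(1,1)=(1-m_1(\rho))^2(1-m_2(\rho))^2$ does vanish. Otherwise $P_\rho>0$, and by (18) the function $P_g$ extends holomorphically near $\rho$. Then so do $m_1$ and $m_2$. By Pringsheim's theorem both converge beyond $\rho$. Since both are less than $1$ at $\rho$, this contradicts the definition of $\rho$. We conclude that
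$$P_\rho=\kappa\,(e_{+-}+e_{-+}+k\,e_{--})\qquad\text{for some }\kappa,k>0. \tag{19}$$

### 4.2 There are no other dominant singularities

Inside $\mathbb D$, differentiating (3) shows that
$$N\mapsto\Pi(N/P)\quad\text{sends}\quad P,\ P_x,\ P_y,\ P_t\quad\text{to}\quad1,\ -X,\ -Y,\ -XY. \tag{20}$$
By (18), the derivatives $P_x,P_y,P_t$ at $(g,g,ag^2)$ stay bounded as $g\uparrow\rho$. By (4) and (7), each of their coordinates in the basis $1,X,Y,XY$ is a polynomial plus or minus a series with nonnegative coefficients. These series therefore converge uniformly on $\mathbb D$.

So (20) persists at every $g$ with $|g|=\rho$ and $g\ne\pm\rho$. At such a point the derivative of $\Pi\log$ is surjective, and hence invertible. The inverse function theorem continues $P_g$ holomorphically across the point, without zeros on $\mathbb T$. By (4) and (17), $F$ and $\mathcal A$ continue as well.

### 4.3 The critical point

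For $Q\in\mathcal V$ write $Q_\pm=Q(\pm1,z)$, so that $Q=Q_+\cos^2(\theta/2)+Q_-\sin^2(\theta/2)$. If $Q_\pm>0$, factoring this polynomial in $w$ gives the averages over $\theta$:
$$\langle\log Q\rangle_\theta=2\log\frac{\sqrt{Q_+}+\sqrt{Q_-}}2,\qquad\langle\cos\theta\,\log Q\rangle_\theta=\frac{\sqrt{Q_+}-\sqrt{Q_-}}{\sqrt{Q_+}+\sqrt{Q_-}}. \tag{21}$$

As $g\uparrow\rho$, the function $P_g$ is bounded below by a fixed positive multiple of $1-e_{++}$. So (3) holds at $g=\rho$ by dominated convergence. For $Q=P_\rho$ we have $Q_+=\kappa\sin^2(\phi/2)$ and $Q_-=b^2Q_+$. Thus (3) becomes
$$\rho=\xi(k),\qquad a\rho^2=\tau(k),\qquad\kappa=16\,e^{-2\langle\log(1+b)\rangle}.$$

The derivative of $(b-1)/(b+1)$ with respect to $k$ is $1/(b(b+1)^2)$, so $\xi'>0$. Pairing $\phi$ with $\pi-\phi$ shows that $\xi(0)=0$, $\tau>0$ and $\tau'<0$. Hence $\tau/\xi^2$ is strictly decreasing. This proves that $k$ is unique and that $\nu>0$.

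### 4.4 Local form of the equation

Let $\mathcal V'=\operatorname{span}(e_{+-},e_{-+},e_{--})$, the subspace of $\mathcal V$ vanishing at $(1,1)$. By (19), $N/P_\rho$ is bounded for every $N\in\mathcal V'$.

**Lemma 6.** *There are $\mathcal V_{\mathbb C}$-valued functions $H_0,H_1$, holomorphic near $(0,P_\rho)\in\mathbb C\times\mathcal V'_{\mathbb C}$, such that*
$$\Pi\log(\varepsilon e_{++}+Q')=H_0(\varepsilon,Q')+\varepsilon\log(1/\varepsilon)\,H_1(\varepsilon,Q')$$
*for small $\varepsilon>0$ and real $Q'$ near $P_\rho$. For every $N\in\mathcal V$,*
$$\langle N\,H_1(0,P_\rho)\rangle=\frac{N_{++}}{\pi\kappa}.$$

*Proof.* Let $Q=\varepsilon e_{++}+Q'$ and $N\in\mathcal V$. Compute $\langle N\log Q\rangle$ by first applying (21). Put $\sigma=\tan(\phi/2)$ and $\tilde\varepsilon=\varepsilon/Q_{+-}$, so that
$$Q_+=Q_{+-}\,\frac{\tilde\varepsilon+\sigma^2}{1+\sigma^2}.$$
Fix a small $\sigma_0>0$. The range $|\sigma|\ge\sigma_0$ contributes a holomorphic function of $(\varepsilon,Q')$.

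On the range $|\sigma|\le\sigma_0$, split (21) into its even and odd parts in $\sqrt{Q_+}$. The even part contributes a holomorphic function. The odd part contributes
$$\int_{-\sigma_0}^{\sigma_0}J(\sigma,\varepsilon,Q')\sqrt{\tilde\varepsilon+\sigma^2}\,d\sigma,$$
where $J$ is holomorphic and $J(0,0,P_\rho)=2N_{++}/\pi$.

Substitute $\sigma=(v-\tilde\varepsilon/v)/2$. Then $v$ runs from $\tilde\varepsilon/v_1$ to $v_1=\sigma_0+\sqrt{\sigma_0^2+\tilde\varepsilon}$. The integrand becomes an absolutely convergent series
$$J\cdot\frac{(v+\tilde\varepsilon/v)^2}4\,\frac{dv}v=\sum_{m+n\ge2}c_{mn}(\varepsilon,Q')\,v^m\Big(\frac{\tilde\varepsilon}v\Big)^n\frac{dv}v .$$
The terms with $m\ne n$ integrate to a convergent series in $v_1$ and $\tilde\varepsilon/v_1$, which is holomorphic. The terms with $m=n$ give
$$\log(v_1^2/\tilde\varepsilon)\sum_{n\ge1}c_{nn}\tilde\varepsilon^{\,n}.$$
Finally, $c_{11}(0,P_\rho)=N_{++}/\pi$, and $Q_{+-}=\kappa$ at $Q=P_\rho$. ∎

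Put $u=1-g/\rho$, and regard $U=g(X+Y)+ag^2XY$ as a function of $u$. Consider the equation
$$H_0(\varepsilon,Q')+\lambda H_1(\varepsilon,Q')=-U(u), \tag{22}$$
with $\lambda$ treated for now as an independent variable.

We have $H_0(0,Q')=\Pi\log Q'$ for real $Q'$. At $u=\varepsilon=\lambda=0$ and $Q'=P_\rho$, the derivative of the left side of (22) with respect to $(\lambda,Q')$ is therefore
$$(\dot\lambda,N)\mapsto\dot\lambda H_1+\Pi(N/P_\rho).$$
This real linear map is invertible. Indeed, if the image vanishes, pairing it with $N\in\mathcal V'$ gives $\langle N^2/P_\rho\rangle=0$. So $N=0$, and then $\dot\lambda=0$.

Hence (22) has a locally unique holomorphic solution $\lambda=\Lambda(u,\varepsilon)$, $Q'=Q'(u,\varepsilon)$. Put $\hat P(u,\varepsilon)=\varepsilon e_{++}+Q'(u,\varepsilon)$ and $N^*=\partial_\varepsilon\hat P(0,0)$.

**Lemma 7.** *We have $-\langle N^*U'(0)\rangle=\nu$ and $\partial_u\Lambda(0,0)=\pi\kappa\nu$.*

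*Proof.* Let $N\in\mathcal V'$. Then $\langle NH_1(\varepsilon,P_\rho)\rangle=O(\varepsilon)$. Lemma 6 and dominated convergence give $\langle N\,\partial_\varepsilon H_0(0,P_\rho)\rangle=\langle Ne_{++}/P_\rho\rangle$. Differentiating (22) in $\varepsilon$ and pairing with $N$ now yields
$$\langle NN^*/P_\rho\rangle=0\qquad(N\in\mathcal V'). \tag{23}$$

Together with $N^*_{++}=1$, this determines $N^*$. In particular $N^*$ is symmetric in $w$ and $z$. Taking $N=P_\rho$ gives $\langle N^*\rangle=0$. Thus
$$N^*=\tfrac14n_1(X+Y)+\tfrac14n_2XY,\qquad n_1+n_2=1 .$$
Taking $N=e_{--}$ gives
$$0=\big\langle N^*\,\partial_k\log(e_{+-}+e_{-+}+ke_{--})\big\rangle=-n_1\xi'-n_2\tau'.$$
So $n_1=-\tau'/(\xi'-\tau')$ and $n_2=\xi'/(\xi'-\tau')$. It follows that $-\langle N^*U'(0)\rangle=n_1\xi+2n_2\tau=\nu$.

For the second claim, differentiate (22) in $u$, pair with $N^*$, and use (23) and Lemma 6. ∎

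### 4.5 The singular behaviour

Put $c_0=\pi\kappa\nu$ and $L=\log(1/u)$. For small $u>0$, the number $\varepsilon=P_g(1,1)$ is positive, and it tends to $0$ with $u$. By local uniqueness, $P_g=\hat P(u,\varepsilon)$ and
$$\varepsilon\log(1/\varepsilon)=\Lambda(u,\varepsilon)=c_0u+O(|\varepsilon|+|u|^2). \tag{24}$$
In particular $\varepsilon\sim c_0u/L$.

Now let $u$ be small with $|\arg u|<3\pi/4$. Set $\varepsilon=c_0u\vartheta/L$, with $\log(1/\varepsilon)=L+\log L-\log(c_0\vartheta)$. After division by $c_0u$, equation (24) reads $\vartheta-1=o(1)$. The error is holomorphic and uniform on $|\vartheta-1|\le1/2$. By Rouché's theorem there is exactly one root $\vartheta(u)$ in this disk, and it is simple. It is holomorphic in $u$ and tends to $1$.

This continues $\varepsilon(u)$ and $P_g$ to the sector. Differentiating (24) twice gives
$$\varepsilon'\big(\log\tfrac1\varepsilon-1-\Lambda_\varepsilon\big)=\Lambda_u,\qquad\varepsilon''\big(\log\tfrac1\varepsilon-1-\Lambda_\varepsilon\big)=\frac{\varepsilon'^2}\varepsilon+O(1).$$
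Hence, in the sector,
$$\varepsilon\sim\frac{c_0u}L,\qquad\varepsilon'\sim\frac{c_0}L,\qquad\varepsilon''\sim\frac{c_0}{uL^2}. \tag{25}$$

**The number of disks.** By (7), $d\Phi/du=-\langle\hat P(u,\varepsilon)\,U'(u)\rangle$. The right side is holomorphic in $(u,\varepsilon)$, and by Lemma 7 its $\varepsilon$-derivative at the origin is $\nu$. So (4) and (25) give
$$\rho^3\frac{d^3F}{dg^3}=\frac{d^3\Phi}{du^3}+O(1)\sim\frac{c_0\nu}{uL^2}.$$
By §4.2 and evenness, the transfer theorem applies with the two singularities $\pm\rho$. For even $n$,
$$[g^n]F\sim\frac{2c_0\nu\,\rho^{-n}}{n^3\log^2n}. \tag{26}$$
Taking $n=\ell+4$ gives the asymptotics of $W_\ell$.

**The area.** The quantity $\gamma_{ij}$ is the derivative of $\langle\log Q\rangle$ with respect to $Q_{ij}$, evaluated at $Q=P_g$. Differentiate the formula of Lemma 6 and use $\varepsilon\log(1/\varepsilon)=\Lambda(u,\varepsilon)$. This shows that $\gamma_{+-},\gamma_{-+},\gamma_{--}$ are holomorphic functions of $(u,\varepsilon)$, and that
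$$\gamma_{++}=\Gamma_0+\Gamma_1\log(1/\varepsilon),$$
where $\Gamma_0,\Gamma_1$ are holomorphic and $\Gamma_1(0,0)=1/(\pi\kappa)$.

We have $P_{++}=\varepsilon$, and $\delta=\kappa^2/16$ at the critical point. So (17) takes the form
$$\mathcal A=\Gamma_2(u,\varepsilon)-\Gamma_3(u,\varepsilon)\,\Lambda(u,\varepsilon)\log(1/\varepsilon),\qquad\Gamma_3(0,0)=\frac1{8\pi^2},$$
with $\Gamma_2,\Gamma_3$ holomorphic. This continues $\mathcal A$ to the sector.

Put $c_1=c_0/(8\pi^2)$. By (25), along $\varepsilon=\varepsilon(u)$ we have:

- $\Gamma_3\Lambda\sim c_1u$ and $(\Gamma_3\Lambda)'\to c_1$;
- $(\Gamma_3\Lambda)''$ and $\Gamma_2''$ are $O(1/|uL^2|)$;
- the first two derivatives of $\log(1/\varepsilon)$ are asymptotic to $-1/u$ and $1/u^2$.

Therefore $d^2\mathcal A/du^2\sim c_1/u$, and $[g^n]\mathcal A\sim2c_1\rho^{-n}/n^2$ for even $n$. Dividing by (26) gives the mean area. ∎

## 5. Proof of Theorem 3

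We recall the following from [3, §1.3]. Extend the two sides at each concave corner inwards until they meet the boundary. This divides a disk into rectangles. Replacing them by unit squares gives its *type*. A disk is determined by its type and by the widths of the rows and columns of the type, which here are arbitrary positive integers. A type with $c$ convex corners has $m\le2c-6$ rows and columns in total. The types with $m=2c-6$ are exactly the rigid disks.

Set $y=x\in(0,1)$ and $\eta=1-x^2$. A type contributes $t^cx^{4-2c}(x^2/\eta)^m$ to $F$. Its contribution to $\mathcal A$ is this quantity multiplied by $\eta^{-2}$ and by its own area. The coefficients of the powers of $t$ thus converge for $|x|<1$, and Theorem 1 holds coefficientwise in $t$ for each $x\in(0,1)$.

Put $t=\eta^2T$ and let $x\uparrow1$. All limits and estimates are coefficientwise in $T$. Rotations act freely on disks with a marked convex corner, so
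$$F=O(\eta^6),\qquad F_x=F_y=O(\eta^5),\qquad\eta^{-4}F_t\to4Z(T),\qquad\eta^{-4}\mathcal A\to\mathcal A_{\rm rig}(T),$$
where $\mathcal A_{\rm rig}'/4$ is the left side of (6).

*Define* $R=T-2T^2-4Z$, and put $\Theta=\sum_{n\ge0}\binom{2n}n^2R^n$. With $d(w)=(1-xw)(1-x/w)$, formulas (4) and (7) give
$$P=d(w)d(z)-t(X-2x)(Y-2x)+2t^2-F+\tfrac12F_x(X+Y)+\tfrac14F_tXY .$$
Consequently
$$\begin{gathered}\eta^{-4}P_{++}\to\tfrac1{16}-R,\qquad P_{+-}=P_{-+}=\eta^2+4\eta^3T+O(\eta^4),\\ P_{--}=(1+x)^4-16\eta^2T+O(\eta^3).\end{gathered} \tag{27}$$

Write $P_{ij}=d(i)d(j)(1-r_{ij})$. Then $r_{++}\to16R$, and the other $r_{ij}$ tend to $0$. The functions $\chi_\pm(w)=(1\mp x)^2(2\pm X)/(4d(w))$ are nonnegative and sum to $1$. In terms of them,
$$d(i)d(j)\,\gamma_{ij}=\sum_{n\ge0}\Big\langle\chi_i(w)\chi_j(z)\Big(\sum_{i',j'}r_{i'j'}\chi_{i'}(w)\chi_{j'}(z)\Big)^n\Big\rangle .$$

Let $\zeta=(1-x)/(1+x)\sim\eta/4$. Substituting $\tan(\theta/2)=\zeta\sigma$ gives
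$$\langle\chi_+^{n+1}\rangle=\frac\zeta\pi\int_{\mathbb R}\frac{d\sigma}{(1+\sigma^2)^{n+1}(1+\zeta^2\sigma^2)}\sim\zeta\,4^{-n}\binom{2n}n .$$
At leading order, only the powers of $r_{++}$ contribute to $\gamma_{++}$, and only the term $n=0$ contributes to the other $\gamma_{ij}$. Since $d(1)^2=\eta^2\zeta^2$ and $d(1)d(-1)=\eta^2$, we get
$$\eta^2\gamma_{++}\to\Theta,\qquad\eta\gamma_{+-}=\eta\gamma_{-+}\to\tfrac14,\qquad\gamma_{--}\to\tfrac1{16}. \tag{28}$$

**Budd's formula.** Differentiating $\langle\log P\rangle=0$ with respect to $t$ gives $\sum\gamma_{ij}\,\partial_tP_{ij}=0$. By (27) and (28), the limit of this identity is
$$-R'\Theta+1+1-1=0 .$$
Integrating $R'\Theta=1$ gives (2).

**The total area.** Divide (5) by $\eta^4$ and use (27) and (28). This gives
$$\mathcal A_{\rm rig}=-T^2-Z+\frac R8\big(1-(1-16R)\Theta^2\big).$$
Comparing coefficients in (2) shows that $R(1-16R)\,d^2T/dR^2=4T$, that is,
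$$R(1-16R)R''=-4TR'^3. \tag{29}$$
Differentiating $\mathcal A_{\rm rig}$ and using $\Theta=1/R'$ and (29) gives (6).

**The mean area.** Put $u=1-4\pi T$ and $L=\log(1/u)$. By [2, Proposition 8.3], $R$ is holomorphic in a $\Delta$-domain of radius $1/(4\pi)$, in which $\frac1{16}-R\sim u/(4L)$.

Comparing orders of vanishing in (29) shows that $R'$ has no zero in this domain. Cauchy's estimate gives $R'\sim\pi/L$ in a slightly smaller $\Delta$-domain. Then (29) gives $R''/R'^2\sim-4/u$. The derivative of (6) is therefore
$$\frac1{32}\Big(3R''+16+(1-32R)\frac{R''}{R'^2}\Big)\sim\frac1{8u}.$$
By the transfer theorem, the total area of the elements of $\mathcal R_n$ is asymptotic to $(4\pi)^{n-1}/(8n)$. Dividing by $|\mathcal R_n|\sim(4\pi)^n/(16n^2\log^2n)$ gives $n\log^2n/(2\pi)$. ∎
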